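\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{The extra sphere that smooths a free action can be made $p-1$ times smaller, and this is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcounter{step}
\newcommand{\step}[1]{\par\bigskip\noindent\refstepcounter{step}\label{#1}Step \arabic{step}: }
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\section{Introduction}

We begin with the main theorem. We then review earlier work, state a second theorem showing that the first is sharp, and draw two corollaries. The proofs take up Sections 2 and 3.

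\begin{theorem}\label{main}
Let $K$ be a finite CW-complex whose fundamental group $G$ is finite and nontrivial, and whose universal cover $\wt K$ is homotopy equivalent to
$$X=S^{n_1}\times\cdots\times S^{n_k},\qquad n_j>1 .$$
Put $d=\dim X$, let $p$ be the smallest prime dividing $|G|$, and let $n\ge 2$. Assume one of the following.
\begin{itemize}
\item[(a)] $p$ is odd and $\displaystyle n>2\left\lfloor \frac{d+1}{2p-2}\right\rfloor$.
\item[(b)] $p=2$, and either $n\ge d$, or $n=d-1$ and $d+1$ is not a power of two.
\end{itemize}
Then there is a smooth free action of $G$ on $X\times S^n$. It is homologically trivial if the action on $\wt K$ is.
\end{theorem}

For $n\ge d$ this is the theorem of Davis \cite{Davis}, and we know of no earlier improvement of his range. For a group of odd order, Theorem \ref{main} divides his bound by $p-1$, up to an additive constant. If $2p>d+3$, it allows every $n\ge2$. For a group of even order it gains at most one dimension, and we will see that not much more can be gained.

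Free actions are easier to construct on finite complexes than on manifolds. Every finite group with periodic cohomology acts freely on a finite complex homotopy equivalent to a sphere \cite{Swan}, but the symmetric group on three letters acts freely on no sphere \cite{Milnor}. Free actions on finite complexes homotopy equivalent to products of spheres were built by Adem and Smith \cite{AS}, Klaus \cite{Klaus}, and \"Unl\"u and Yal\c c\i n \cite{UY}.

Two things are needed to smooth such an action. The Spivak fibration of the orbit space must reduce to a vector bundle, and a surgery obstruction must vanish. The second requirement can often be met by taking products, as in \cite{Hambleton}. Davis pointed out the lack of methods for the first. He avoided both by passing to the boundary of a regular neighborhood of $K$, and his bound comes from general position. We replace the embedding of $K$ by unstable homotopy theory and Wall's $\pi$-$\pi$ theorem. The primes dividing $|G|$ are treated separately from the others, as in the propagation method used in \cite{ADU}.

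One might hope that every $n\geq 2$ works, or at least that the bound does not depend on $X$. This is false at every prime.

\begin{theorem}\label{sharp}
Let $p$ be a prime, let $m=p^\tau$ with $\tau\ge5$, and let $X=S^3\times S^3\times S^{2m-1}$. There is a finite $p$-group $G$ with the following properties.
\begin{itemize}
\item[(i)] $G$ acts freely, cellularly and homologically trivially on a finite complex $\wt K$ homotopy equivalent to $X$.
\item[(ii)] Let $n$ be even, with $20\le n\le 2(m-1)/(p-1)$ if $p$ is odd and $m+2\le n\le 2m-20$ if $p=2$. Then $G$ has no smooth free action on a closed manifold homotopy equivalent to $X\times S^n$.
\end{itemize}
\end{theorem}

Part (ii) excludes all actions of $G$, whether or not they are related to the action on $\wt K$. The group is an extension of a cyclic group by an abelian group of rank two. The example rests on the phenomenon behind the Adams conjecture: an automorphism of the abelian group can preserve the sphere of a representation up to homotopy without preserving the representation.

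Let $N_p(d)$ be the least $N\ge2$ such that, for every $K$ as in Theorem \ref{main} with the given $p$ and $d$, the group $G$ acts smoothly and freely on $X\times S^n$ for all $n\ge N$. In Theorem \ref{sharp} we have $d=2m+5$. Thus $d+1=(2p-2)i+8$ with $i=(m-1)/(p-1)$, and comparing the two theorems gives the following.

\begin{corollary}
For every prime $p$,
$$\limsup_{d\to\infty}\frac{N_p(d)}{d}=\frac1{p-1}.$$
Let $d=2p^\tau+5$ with $\tau\ge5$. If $p\ge7$, then Theorem \ref{main} is exactly sharp:
$$N_p(d)=2\left\lfloor \frac{d+1}{2p-2}\right\rfloor+1 .$$
For $p=5$ and $p=3$ the right side exceeds $N_p(d)$ by at most $2$ and $4$ respectively. For $p=2$ one has $d-24\le N_2(d)\le d-1$.
\end{corollary}

The example also bears on the reducibility problem raised by Davis.

\begin{corollary}
The group $G$ of Theorem \ref{sharp} has no smooth free action on a closed manifold homotopy equivalent to $X$. The Spivak fibration of $K=\wt K/G$ does not reduce to a vector bundle.
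\end{corollary}

Indeed, such an action could be crossed with the trivial action on $S^n$. Given a reduction, the $\pi$-$\pi$ theorem applied to $K\times(D^{n+1},S^n)$ would produce a closed smooth manifold homotopy equivalent to $K\times S^n$. Both contradict Theorem \ref{sharp}.

Poincar\'e complexes with non-reducible Spivak fibration have long been known \cite{GS}; see \cite{Klein} for recent work. An example of Hambleton and Milgram \cite{HM} has fundamental group $\Z/2$ and universal cover homotopy equivalent to $S^2\times S^2$. There the group acts freely on the product of spheres in other ways. In Theorem \ref{sharp} the obstruction is forced by the group and the dimensions.

\section{Proof of Theorem \ref{main}}

We represent the Spivak fibration of $K$ by a fibration with small fibre and do surgery on its mapping cylinder. There are five steps. Write $\bG_q$ for the monoid of self-equivalences of $S^{q-1}$, $\bG$ for the union of these monoids, and $S\bG$ for its identity component. Write $S\bF_q$ for the monoid of based degree one self-maps of $S^q$.

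By \cite{Davis} we may assume $n<d$. In particular $d\geq3$.

\step{s:surgery} Reduce to a lifting problem.\medskip

The complex $K$ is a finite Poincar\'e complex of formal dimension $d$. Indeed, let $N$ be a regular neighborhood of $K$ in a large Euclidean space. The homotopy fibre of $\partial N\to N$ is unchanged on passing to universal covers, and there it is a sphere.

Let $\nu:K\to B\bG$ be the Spivak fibration. Identify $\wt K$ with $X$ by a homotopy equivalence, and let $\pi:X\to K$ be the resulting map. Then $\pi^*\nu$ is the Spivak fibration of $X$. By a {\em framing} we mean a homotopy class of stable trivializations of $\pi^*\nu$. A framing is in particular a reduction to a vector bundle, so it determines a normal invariant of $X$. Call it {\em good} if this is the normal invariant of a homotopy equivalence $h:X\to X$. A stable parallelization of $X$ gives a good framing, with $h$ the identity.

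A framing $\phi$ extends $\nu$ to a map $\nu_\phi:\hat K\to B\bG$, where $\hat K$ is the mapping cone of $\pi$. By Poincar\'e duality, the cohomology of $\hat K$ with any local coefficients vanishes above degree $d+1$.

\begin{lemma}\label{l:surgery}
If $\nu_\phi$ lifts to $B\bG_{n+1}$ for some good framing $\phi$, then the conclusion of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
We use the $\pi$-$\pi$ theorem \cite[Theorem 3.3 and Chapter 10]{Wall}, in its version for homotopy equivalences that need not be simple. Let $(Y,\partial Y)$ be a finite Poincar\'e pair of dimension at least six, with both spaces connected and $\pi_1\partial Y\to\pi_1Y$ bijective. The theorem says that each normal invariant is represented by a homotopy equivalence of pairs from a compact smooth manifold, unique up to h-cobordism of pairs.

A lift of $\nu_\phi$ gives an $S^n$-fibration $\xi$ over $K$, a stable equivalence $\xi\simeq\nu$, and a trivialization of $\pi^*\xi$ which stabilizes to $\phi$. Let $S\xi$ be the total space and $D\xi$ the mapping cylinder. Then $(D\xi,S\xi)$ is a finite Poincar\'e pair of dimension $d+n+1\ge6$, and $\pi_1S\xi=G$ since $n\ge2$. Its Spivak fibration is $\nu-\xi$, which the stable equivalence trivializes. Let $(N,\partial N)\to(D\xi,S\xi)$ be a homotopy equivalence representing the resulting normal invariant.

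Pass to universal covers and use the trivialization of $\pi^*\xi$. We get a homotopy equivalence
$$(\wt N,\partial\wt N)\to X\times(D^{n+1},S^n)$$
whose normal invariant is the one determined by $\phi$. Since $\phi$ is good, this is also the normal invariant of $h\times\mathrm{id}$. So $\partial\wt N$ is h-cobordant to $X\times S^n$. These manifolds are simply connected of dimension at least five, hence diffeomorphic. The covering transformations give the required action.

If $G$ acts trivially on $H_*(\wt K)$, then $\xi$ is orientable. The Gysin sequence then shows that each $H^j(\partial\wt N)$ is an extension of trivial $G$-modules. It is torsion free and $G$ is finite, so it is a trivial module.
\end{proof}

\step{s:diffeo} Every self-equivalence $f$ of $X$ acts on the indecomposables of $H^*(X;\Z)$ in the same way as some diffeomorphism.\medskip

This is essentially in Lucas and Saeki \cite{LS}; we include the argument. Let $(S^q)^r$ be the product of the factors of dimension $q$. The matrix of $f$ on the indecomposables of degree $q$ is the matrix of $(S^q)^r\to X\xrightarrow{f}X\to(S^q)^r$. So we may assume $X=(S^q)^r$.

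Signed permutation matrices are realized by diffeomorphisms. If $q$ is even they are the only ones that occur, since the generators have square zero. If $q$ is $3$ or $7$, the diffeomorphisms $(a,b)\mapsto(a,ab)$ realize the elementary matrices.

For other odd $q$, a map $S^q\times S^q\to S^q$ cannot have both degrees odd, by the Hopf invariant one theorem \cite{Adams}. So the matrix of $f$ is a permutation matrix modulo $2$. The kernel of $GL_r(\Z)\to GL_r(\Z/2)$ is generated by diagonal matrices and squares of elementary matrices. Up to diagonal matrices, these squares are realized by $(a,b)\mapsto(a,\,b-2\langle a,b\rangle a)$, whose second component has degree $\pm2$ in $a$ and $-1$ in $b$.

\step{s:away} If $|G|$ is odd, there is a good framing $\phi$ such that $\nu_\phi$ becomes null-homotopic when $|G|$ is inverted.\medskip

Now $G$ preserves the orientation of $X$, so $\nu$ takes values in $BS\bG$. The set $\mathcal F$ of framings compatible with the orientations is a torsor under the finite abelian group $\Pi=[X,S\bG]$. The set $\mathcal N$ of their normal invariants is the quotient of $\mathcal F$ by the image of $[X,SO]$.

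Let $\mathcal E$ be the group of homotopy classes of orientation-preserving self-equivalences of $X$. By uniqueness of the Spivak fibration, $\mathcal E$ acts on $\mathcal F$ and $\mathcal N$, compatibly with its action on $\Pi$. The covering transformations give a homomorphism $G\to\mathcal E$. If $o\in\mathcal N$ is the normal invariant of the identity, then $h\cdot o$ is that of $h$. In particular, diffeomorphisms fix $o$. Let $\Pi'$, $\mathcal F'$, $\mathcal N'$ be the quotients by the subgroup of $\Pi$ consisting of the elements whose order divides a power of $|G|$.

Let $\mathcal U$ be the normal subgroup of $\mathcal E$ acting trivially on the indecomposables. It acts unipotently on $H^*(X;\Z)$, that is, trivially on the quotients of a finite filtration. By the Atiyah--Hirzebruch spectral sequence it acts unipotently on $\Pi'$. Hence its image in the permutation group of $\mathcal N'$ is solvable of order prime to $|G|$. By Step \ref{s:diffeo}, the $\mathcal E$-orbit of $o$ is a single $\mathcal U$-orbit.

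Glauberman's lemma \cite[Lemma 13.8]{Isaacs} says that if $G$ acts on a solvable group of coprime order, and compatibly on a transitive set for that group, then $G$ fixes a point of the set. So for some $h\in\mathcal U$, the image of $h\cdot o$ in $\mathcal N'$ is fixed by $G$. The fibre of $\mathcal F'\to\mathcal N'$ over this point is a torsor under an abelian group of order prime to $|G|$, so it too contains a fixed point. The group $\Pi$ is the direct sum of $\Pi'$ and the subgroup divided out. Therefore this fixed point lifts to a framing $\phi$ with normal invariant $h\cdot o$.

Finally, $\mathcal F'$ is the set of classes of null-homotopies of $X\to BS\bG[1/|G|]$. The target is an infinite loop space, and $E^*(K)=E^*(X)^G$ for a cohomology theory $E$ in which $|G|$ is invertible. Thus $K\to BS\bG[1/|G|]$ is null-homotopic, and its null-homotopies pull back onto the fixed points of $G$ in $\mathcal F'$. One of them pulls back to the class of $\phi$. It gives the desired null-homotopy of $\nu_\phi$.

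\step{s:odd} Prove case (a).\medskip

Take $\phi$ from Step \ref{s:away}, and put $q=2\lfloor (d+1)/(2p-2)\rfloor+1$. Then $q$ is odd, $q\le n$, and
$$d+1<(p-1)(q+1).$$
It suffices to lift $\nu_\phi$ to $BS\bF_q$, since the map from this space to $B\bG$ factors through $B\bG_{n+1}$. The spaces $BS\bF_q$ and $BS\bG$ are simply connected with finite homotopy groups. Each is the product of its localizations, so we may lift at one prime $\ell$ at a time.

If $\ell$ does not divide $|G|$, the localized map is null-homotopic and therefore lifts. If $\ell$ divides $|G|$, then $\ell\ge p$ is odd. By Serre \cite{Serre}, for odd $q$ the double suspension $\pi_j(S^q)\to\pi_{j+2}(S^{q+2})$ is $\ell$-locally bijective for $j<\ell(q+1)-3$ and onto for $j=\ell(q+1)-3$. So the fibre of $BS\bF_q\to BS\bG$ is $\ell$-locally $((\ell-1)(q+1)-2)$-connected. The obstructions lie in cohomology groups of $\hat K$ of degree at least $(\ell-1)(q+1)>d+1$, and these vanish. Now apply Lemma \ref{l:surgery}.

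\step{s:even} Prove case (b).\medskip

Here $n=d-1$ and $d\ge4$. The fibre $\bG/\bG_d$ is $(d-1)$-connected, and $\pi_d(O/O_d)\to\pi_d(\bG/\bG_d)$ is bijective \cite{Haefliger}. This group is $\Z$ for even $d$, where it is twisted by $w_1$, and $\Z/2$ for odd $d$. We also use the Wu relation: on a Poincar\'e complex $Y$ with Spivak fibration $\nu_Y$, one has $w_j(\nu_Y)a=\chi(Sq^j)a$ in the top degree. Here $\chi$ is the conjugation of the Steenrod algebra.

Suppose $d$ is even, and let $\phi$ be any good framing. The lifts of $\nu$ to $B\bG_d$ form a torsor under the twisted group $H^d(K;\Z^{w_1})\cong\Z$. Changing a lift by an element changes its Euler class by twice that element. The Euler class is even, since $w_d(\nu)=\chi(Sq^d)1=0$. So some lift has Euler class zero. Over $X$, lifts are likewise distinguished by their Euler classes. Hence our lift pulls back to the trivial lift given by $\phi$, and $\nu_\phi$ lifts.

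Suppose $d$ is odd. Let $\phi$ come from a stable parallelization of
$$W=D^{n_1+1}\times S^{n_2}\times\cdots\times S^{n_k},$$
whose boundary is $X$. There is a single obstruction, in $H^{d+1}(\hat K;\F_2)$. It is $w_{d+1}(\nu_\phi)$, because $H^{d+1}(B\bG,B\bG_d;\F_2)=\F_2$ and $w_{d+1}$ is a nonzero class vanishing on $B\bG_d$.

Passing to a subgroup of order two induces an isomorphism on $H^{d+1}(\hat K;\F_2)=\F_2$, so in evaluating this class we may assume $|G|=2$. Let $\gamma$ be the associated line bundle over $K$. Then $Y=D\gamma\cup_XW$ is a Poincar\'e complex of dimension $d+1$. Collapsing $W$ gives a map $Y\to\hat K$ which is bijective on $H^{d+1}(-;\F_2)$. It pulls $\nu_\phi$ back to $\nu_Y\oplus\bar\gamma$, where $\bar\gamma$ extends $\gamma$ trivially over $W$. With $a=w_1(\bar\gamma)$, the obstruction becomes
$$w_{d+1}(\nu_Y)+w_d(\nu_Y)a=\chi(Sq^{d+1})1+\chi(Sq^d)a .$$
The total operation is $\chi(Sq)a=a+a^2+a^4+\cdots$, so this is zero when $d+1$ is not a power of two. Lemma \ref{l:surgery} finishes the proof of Theorem \ref{main}.

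\section{Proof of Theorem \ref{sharp}}

We construct $K$ first. We then suppose that a smooth action exists and compute enough of the cohomology of its orbit space to find a Wu class that cannot come from a vector bundle. Throughout, $i=(m-1)/(p-1)$.

\step{s:construct} Construct $G$ and $K$.\medskip

Let $A=(\Z/m^2)^2$, and let $\vartheta$ be the automorphism of order $m$ given by
$$\vartheta(a_1,a_2)=((1+m)a_1,\,(1-m)a_2).$$
Let $\chi_j(a_1,a_2)=\exp(2\pi\sqrt{-1}\,a_j/m^2)$, and let $V$ be the sum of the $m$ characters $(\chi_1\chi_2)\circ\vartheta^j$. An element fixing a point of $S(\chi_1\oplus\chi_2)$ has $a_1=0$ or $a_2=0$. If it is nontrivial, it fixes no point of $S(V)$. So $A$ acts freely on
$$S(\chi_1\oplus\chi_2)\times S(V)=S^3\times S^{2m-1}.$$
Let $Z$ be the orbit manifold.

Both spheres have self-maps of degree one that are equivariant with respect to $\vartheta$. On $S(V)$, shift the coordinates cyclically. For $S^3$, choose positive integers $r_1\equiv1+m$ and $r_2\equiv1-m$ modulo $m^2$ with $r_1r_2\equiv1$ modulo $m^4$. Normalizing $(z_1,z_2)\mapsto(z_1^{r_1},z_2^{r_2})$ gives an equivariant map of degree $r_1r_2$. Altering it on a free orbit of discs changes the degree by any multiple of $|A|=m^4$, so we can make the degree one. The product of the two maps descends to a homotopy equivalence $f:Z\to Z$. After a homotopy, $f$ is based and induces $\vartheta$ on $\pi_1$.

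Let $\mathcal A$ be the monoid of based self-equivalences of $Z$. The groups $\pi_j\mathcal A$ are finite for $j=0,1,2$. To see this, note that $\pi_qZ$ is finite unless $q$ is $3$ or $2m-1$, when it has rank one. So each $\mathrm{Aut}(\pi_qZ)$ is finite. Each $\wt H^{q-j}(P_{q-1}Z;\pi_qZ)$ is finite too, because the Postnikov section $P_{q-1}Z$ is rationally a point for $q=3$ and a $3$-sphere for $q=2m-1$. Finiteness follows by induction up the Postnikov tower, of which only finitely many stages matter.

Replace $f$ by a power whose exponent is $1$ modulo $m$ and is divisible by the prime-to-$p$ part of the order of $f$. Then $f$ has $p$-power order in $\pi_1B\mathcal A=\pi_0\mathcal A$, and it still induces $\vartheta$. For a finite module $E$ over a cyclic $p$-group, the colimit of $H^q(\Z/p^e;E)$ under inflation is zero when $q\ge2$. Thus for a large enough cyclic $p$-group $C$, with generator $c$, the two obstructions to a map
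$$BC\to P_3B\mathcal A,\qquad c\mapsto f,$$
vanish. We take $|C|$ divisible by $m^3$.

The restriction of this map to the lens space $S^3/C$ lifts to $B\mathcal A$. Its pullback to $S^3$ is null-homotopic, since $\pi_3BC=0$. So it classifies a fibration $K\to S^3/C$ with fibre $Z$ and a section, which becomes trivial over $S^3$. The base and fibre are finite, so we may take $K$ to be a finite complex. We have
$$G=\pi_1K=A\rtimes_\vartheta C,\qquad \wt K\simeq S^3\times\wt Z=X .$$
The group $G$ acts trivially on the homology of the base and of the fibre of $\wt K\to S^3$. Being finite, it acts trivially on the torsion-free group $H_*(\wt K)$. This proves (i).

\step{s:group} Compute the cohomology of $G$.\medskip

Write $\Z/m^2(w)$ for the module $\Z/m^2$ on which $A$ acts trivially and $c$ acts by $(1+m)^w=1+wm$. The coordinate projections of $A$ extend to crossed homomorphisms vanishing on $C$,
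$$v_1\in H^1(G;\Z/m^2(1)),\qquad v_2\in H^1(G;\Z/m^2(-1)).$$
Since $m^3$ divides $|C|$, the formulas $(1+m)^{\pm1}$ also define actions on $\Z/m^4$. The corresponding Bocksteins carry $v_1,v_2$ to classes $t_1,t_2$ of degree two with the same coefficients. Let $u$ and $x$ be the pullbacks of the standard generators of $H^1(C;\Z/m^2)$ and $H^2(C;\Z/m^2)$. Give $v_1,t_1$ {\em weight} $1$, give $v_2,t_2$ weight $-1$, and give $u,x$ weight $0$. We keep the same names for the reductions modulo $m$ and modulo $p$.

A {\em monomial} will mean a monomial in these six classes of degree at most one in each of $u,v_1,v_2$. By the Leray--Hirsch theorem for $BA\to BG\to BC$, the monomials are a $\Z/m$-basis of $H^*(G;\Z/m)$, and likewise modulo $p$. Let $\beta$ be the Bockstein of $\Z/m\to\Z/m^2\to\Z/m$. The Bockstein of $\Z/m\to\Z/m^2(w)\to\Z/m$ differs from $\beta$ by cup product with $\pm wu$, and it kills monomials of weight $w$. Hence
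\begin{equation}\label{e:weight}
\beta\mu=\pm\, w\,u\mu\qquad\text{for a monomial $\mu$ of weight $w$.}
\end{equation}
Also $u^2=0$ modulo $m$.

Let $G_1=mA\times mC$ be the subgroup generated by the $m$-th powers in $A$ and $C$. It is central in $G$. Let $G_2=pG_1$. For $H=G$, $G_1$ or $G_2$ we have
$$R=H^*(H;\F_p)=\Lambda\otimes S,\qquad S=\F_p[x,t_1,t_2],$$
where $\Lambda$ is the exterior algebra on the three-dimensional space $H^1(H;\F_p)$. The mod $p$ Bockstein vanishes on $R$. Let $J$ be the nilpotent ideal of $R$ generated by $H^1$; it contains every class of odd degree. The restriction maps from $G$ to $G_1$ and from $G_1$ to $G_2$ kill $J$ and are the identity on $S$.

\bigskip
From now on, suppose that $G$ acts smoothly and freely on a closed manifold $M\simeq X\times S^n$, with $n$ as in (ii). For every $p$ we have $20\le n\le 2m-20$. The action on $H^*(M;\Z)$ factors through a finite $p$-subgroup of $GL_2(\Z)\times\{\pm1\}^2$. Such a subgroup has exponent dividing $m$, so $G_1$ acts trivially.

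\step{s:blocks} Cut the cochains of $M$ into four blocks.\medskip

Let $H$ be a subgroup of $G$, and take coefficients in $\Z_{(p)}$, $\Z/m$ or $\F_p$. Let $\cC$ be the singular cochain algebra of $M$. Let $\cC_q$ consist of the cochains of degree less than $q$ and the cocycles of degree $q$. Write $\HH(-)$ for hypercohomology of $H$, so that $\HH(\cC)=H^*(M/H)$.

The cohomology of $M$ is a sum of four shifted copies of $H^*(S^3\times S^3)$, beginning in degrees $0$, $n$, $2m-1$ and $n+2m-1$. They are carried by the complexes
$$b_0=\cC_6,\qquad b_1=\cC_{n+6}/\cC_6,\qquad b_2=\cC_{2m+5}/\cC_{n+6},\qquad b_3=\cC/\cC_{2m+5}.$$
Put $L=\cC_{n+6}$ and $U=\cC/L$. We have $\cC_q\,\cC_{q'}\subset\cC_{q+q'}$. The inclusions
$$\cC_6\subset\cC_{18},\qquad \cC_{n+6}\subset\cC_{n+18},\qquad \cC_{2m+5}\subset\cC_{n+2m-2}$$
are quasi-isomorphisms, and we use them as identifications. Note that $n+2m-2$ is at least $2m+17$ and at least $2n+18$. Consequently $B=\HH(b_0)$ is a graded commutative ring, and the hypercohomology of each of these complexes is a $B$-module. The connecting maps $\delta$ are $B$-linear up to sign.

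The ring map $B\to H^*(M/H)$ is bijective in degrees less than $n$ and injective in degree $n$. The map $\HH(L)\to H^*(M/H)$ is bijective in degrees less than $2m-1$ and injective in degree $2m-1$.

Now suppose that $H$ acts trivially on $H^*(M;\Z)$. The generators of $H^*(M;\Z)$ in degrees $n$ and $2m-1$, and their product, give bottom classes
$$y\in\HH(b_1),\qquad z\in\HH(b_2),\qquad \omega=yz\in\HH(b_3).$$
Multiplication by each of these is a quasi-isomorphism from a shift of $b_0$ to the corresponding block. So the three modules are free of rank one over $B$. The sequences $b_0\to L\to b_1$ and $b_2\to U\to b_3$ give
$$\delta y=\theta,\qquad\delta\omega=\theta'z,\qquad\text{with }\theta,\theta'\in B^{n+1}.$$

\begin{lemma}\label{l:theta}
We have $\theta'=\pm\theta$. If $p$ is odd, then $\theta=0$.
\end{lemma}

\begin{proof}
The cup product defines a pairing $L\otimes U\to\cC/\cC_{n+2m-2}\simeq b_3$ which vanishes on $b_0\otimes b_2$. Apply the Leibniz rule to the product of cochains lifting $y$ and $\omega$. It gives $\delta y\cdot\omega\pm y\cdot\delta\omega=0$, that is, $\theta\omega=\pm\theta'\omega$.

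Similarly, $L\otimes L\to\cC/\cC_{12}$ vanishes on $b_0\otimes b_0$. Since $n$ is even, the Leibniz rule shows that $2\theta y$ maps to zero in $\HH^{2n+1}(\cC/\cC_6)$. If $p$ is odd, then $2n\le2m-2$, so $\HH^{2n}(U)=0$ and $\HH^{2n+1}(b_1)$ injects into this group. Hence $\theta=0$.
\end{proof}

\step{s:coprime} The classes of degree three transgress to coprime polynomials.\medskip

Take $H=G_2$ and coefficients $\F_p$. Let $f_1,f_2\in R^4$ be the transgressions of a basis of $H^3(M;\Z)$. They are restricted from $G_1$, so they lie in $S$. We show that they are coprime by a dimension count in the manner of Heller \cite{Heller}.

By Lemma \ref{l:theta},
$$\dim\HH^j(L)=\dim(B/\theta B)^j+\dim(\mathrm{ann}\,\theta)^{j-n}=\dim\HH^{j+2m-1}(U).$$
Since $M/H$ is finite dimensional, $\HH^{j+2m-1}(U)\cong\HH^{j+2m}(L)$ for large $j$. So $\dim\HH^j(L)$ is eventually periodic, and
\begin{equation}\label{e:bounded}
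\dim (B/\theta B)^j\text{ is bounded.}
\end{equation}

The spectral sequence for $B$ has rows $0,3,6$, and its differential $d_4$ is the Koszul differential of $f_1,f_2$. If $f_1=f_2=0$, then $B$ is free of rank four over $R$, so $\dim B^j$ is eventually a quadratic polynomial in $j$. The inequality $\dim(B/\theta B)^j\ge\dim B^j-\dim B^{j-n-1}$ then contradicts \eqref{e:bounded}.

Suppose that $f_1,f_2$ are not both zero and have a greatest common divisor $g$ of positive degree. Their second Koszul homology over $S$ is zero. The first is cyclic, generated by $(f_2/g,-f_1/g)$. So $B=R\cdot1+R\cdot\eta$ for a class $\eta$ of degree $3$ or $5$. Moreover $B$ contains $R/(f_1,f_2)$, so $\dim B^j$ is unbounded. To contradict \eqref{e:bounded}, it is enough to show that $\theta$ is nilpotent, for then $B$ has a finite filtration whose quotients are shifted quotients of $B/\theta B$.

For odd $p$ we have $\theta=0$. Let $p=2$, and compute modulo the nilpotent ideal $JB$. Every class of odd degree is congruent to an $S$-multiple of $\eta$; say $\theta\equiv h\eta$. The Bockstein $Sq^1$ is defined on $B$ and is $R$-linear. It kills $\theta$, which is the reduction of a class over $\Z_{(2)}$. Hence $h\,Sq^1\eta\equiv0$. In degrees up to ten, $B$ is the cohomology of the space $M/H$. There $Sq^{|\eta|-1}\eta\equiv h'\eta$ for some $h'\in S$, and
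$$\eta^2=Sq^1Sq^{|\eta|-1}\eta\equiv h'\,Sq^1\eta .$$
Therefore $\theta^2\equiv h^2h'\,Sq^1\eta\equiv0$, and $\theta$ is nilpotent. Thus $f_1$ and $f_2$ are coprime.

\step{s:integral} Find the integral classes on $M/G$.\medskip

The transgression $H^3(M;\Z/m)\to H^4(G_1;\Z/m)$ is a map of free $\Z/m$-modules. By Step \ref{s:coprime} it is injective modulo $p$, so it is injective. It is also $G$-equivariant, and $G$ acts trivially on the target because $G_1$ is central. By Minkowski's lemma, an element of finite order in $GL_2(\Z)$ that is the identity modulo $m\ge3$ is the identity. So $G$ acts trivially on $H^3(M;\Z)$.

It follows that $f_1,f_2$ come from classes in $H^4(G;\Z)$, which we give the same names. Their reductions modulo $m$ are killed by $\beta$. By \eqref{e:weight}, their coefficients on $t_1^2,t_2^2,xt_1,xt_2$ are divisible by $p$. Being coprime, their images in $S$ therefore span the same space as $x^2$ and $t_1t_2$.

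Filtering by powers of $J$ shows that $f_1,f_2$ is a regular sequence in $R$ for each of our three groups. Filtering by powers of $p$ gives the same over $\Z/m$ for $G$. So in these cases $B$ is the quotient of the group cohomology by $(f_1,f_2)$. For $H=G$, over $\Z/m$ or $\F_p$, a basis of $B$ is the set $\mathcal M$ of monomials divisible by neither $x^2$ nor $t_1t_2$.

If $p$ is odd, $G$ now acts trivially on all of $H^*(M;\Z)$. By Lemma \ref{l:theta}, $y$ lifts to $\HH^n(L)$ with $\Z_{(p)}$ coefficients. We fix such a lift and again call it $y\in H^n(M/G;\Z_{(p)})$.

Let $\fa$ be the ideal of $H^*(M/G;\F_p)$ generated by $u,v_1,v_2,x$.

\begin{lemma}\label{l:integral}
Let $0<q\le2m-2$ if $p$ is odd, and let $0<q\le m$ if $p=2$. Suppose that $\alpha\in H^q(M/G;\F_p)$ is the reduction of a class over $\Z_{(p)}$ and restricts to zero on $M$. Then $\alpha\in\fa$.
\end{lemma}

\begin{proof}
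Let $\mathcal M'=\mathcal M\cup\mathcal My$ if $p$ is odd, and $\mathcal M'=\mathcal M$ if $p=2$. By Step \ref{s:blocks}, the elements of $\mathcal M'$ of degree $q$ are a basis of $H^q(M/G;\Z/m)$, and those of degree $q+1$ are linearly independent. For $p=2$ this uses $m<n$. Since $\beta y=0$, formula \eqref{e:weight} holds on $\mathcal M'$ if we give $y$ weight zero.

Reduce the given lift of $\alpha$ modulo $m$ and write it as $\sum c_\mu\mu$. It is killed by $\beta$. So $wc_\mu=0$ in $\Z/m$ whenever $\mu$ has weight $w$ and is not divisible by $u$. The basis elements not divisible by any of $u,v_1,v_2,x$ have the form $t_j^a$ or $t_j^ay$, with $a<m$. If $a>0$, it follows that $p$ divides $c_\mu$. The only other possibility is $\mu=y$, and its coefficient is divisible by $p$ because $\alpha$ restricts to zero on $M$.
\end{proof}

\step{s:wu} Use smoothness to show that certain Steenrod operations vanish.\medskip

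Take $H=G_2$, and put $\cH=H^*(M/G_2;\F_p)$. Now $B=\Lambda\otimes S/(x^2,t_1t_2)$. We have $\theta=0$ also when $p=2$. Indeed, the corresponding class for $G_1$ has odd degree in $R/(f_1,f_2)$, so it lies in $J$ and restricts to zero.

Thus $\HH(L)$ and $\HH(U)$ are free $B$-modules of rank two. The kernel of $\HH(U)\to\HH(L)$ is a finite-dimensional submodule. It is zero, because $t_1+t_2$ is not a zero divisor in $B$. So $\HH(L)\to\cH$ is onto, and $\cH$ is generated over $B$ by $1$ and a lift $y$ of the bottom class of $b_1$. For odd $p$ we use the pullback of the lift chosen in Step \ref{s:integral}.

Let $\lambda$ generate the top degree of $\Lambda$, and put
$$e_j=\lambda\,x\,t_1^j\in\cH^{2j+5}\quad(j\ge1),\qquad I=e_1\cH .$$
The ideal $I$ is killed by $J$, $x$ and $t_2$, hence by the pullback of $\fa$. It is spanned by the classes $e_j$ and $e_jy$. Write $P^l$ for the Steenrod power, meaning $Sq^{2l}$ when $p=2$. The Bockstein kills $e_j$, and
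\begin{equation}\label{e:power}
P^le_j=\binom jl e_{j+l(p-1)} .
\end{equation}
In particular, $I$ is closed under Steenrod operations.

Let $D=2m+n+5$ be the dimension of $M$. The class $e_1$ is nonzero, since $B\to\cH$ is injective in degree seven. By Poincar\'e duality, $I^D\ne0$. So at least one of $e_{m+n/2}$ and $e_my$ is nonzero.

\begin{lemma}\label{l:wu}
For $1\le l\le i$, the operation $P^l:I^{D-2l(p-1)}\to\cH^D$ is zero.
\end{lemma}

\begin{proof}
An operation into the top degree is multiplication by a Wu class of $M/G_2$. This is pulled back from the corresponding Wu class of $M/G$. It restricts to zero on $M$, where the Steenrod operations are trivial.

For odd $p$, the Wu classes of an oriented smooth manifold are polynomials in the mod $p$ Pontryagin classes \cite[\S19]{MS}. The one for $P^l$ has degree $2l(p-1)\le2m-2$. By Lemma \ref{l:integral} it lies in $\fa$, so it kills $I$.

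For $p=2$ we use the fact that the Wu classes of a spin vector bundle are reductions of integral classes \cite[Appendix E]{HS}. Add a line bundle to the tangent bundle $T$ of $M/G$ to make it orientable. The class $w_2$ of the sum has square equal to the reduction of $p_1$. So $w_2^2\in\fa$ by Lemma \ref{l:integral}. In degrees less than $n$, the quotient by $\fa$ is $\F_2[t_1,t_2]/(t_1t_2)$, which has no nilpotents. Hence $w_2$ is a sum of terms $x$ and $ab$, with $a,b$ of degree one.

The class $x$ is $w_2$ of the complex line bundle of a faithful character of $C$. The class $ab$ is $w_2$ of the orientable bundle $\gamma_a\oplus\gamma_b\oplus\gamma_{a+b}$, where $\gamma_a$ is the line bundle with $w_1=a$. So there is a bundle $F$, with total Stiefel--Whitney class in $1+\fa$, such that $T\oplus F$ is spin. The ideal $\fa$ is closed under Steenrod operations, so $T$ and $T\oplus F$ have the same Wu classes modulo $\fa$.

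By Lemma \ref{l:integral}, the Wu classes of $T$ in degrees $1,\dots,m$ lie in $\fa$. Thus $Sq^j:I^{D-j}\to\cH^D$ is zero for $1\le j\le m$. These squares generate the Steenrod algebra in degrees less than $2m$, and $I$ is closed under them. The same vanishing therefore holds for $1\le j<2m$.
\end{proof}

\step{s:end} Derive a contradiction.\medskip

We define a polynomial $Q(s)=\sum a_ls^l$ over $\F_p$, with $a_0=1$ and degree at most $n/2$. There are two cases.

If $e_{m+n/2}\ne0$, let $Q=(1+s)^{n/2}$, and apply $P^l$ to $e_{m+n/2-l(p-1)}$.

If $e_{m+n/2}=0$, then $e_my\ne0$. Write $P^ly=\alpha_ly+\alpha_l'$ with $\alpha_l,\alpha_l'\in B$, taking $\alpha_0=1$ and $\alpha_l=0$ for $l>n/2$. Define $a_l$ by saying that $\alpha_l$ is congruent to $a_lt_1^{l(p-1)}$ modulo $J$, $x$ and $t_2$. Apply $P^l$ to $e_{m-l(p-1)}y$. In the Cartan formula, the terms involving the $\alpha_j'$ are multiples of $e_{m+n/2}$ and vanish.

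In both cases, \eqref{e:power} and Lemma \ref{l:wu} give the following:
$$\text{the coefficient of $s^l$ in }(1+s)^{m-l(p-1)}Q(s)\text{ is zero for }1\le l\le i .$$
These equations determine $a_1,\dots,a_i$ recursively. The power series $(1+s)^{-1}$ satisfies them. Indeed $l<m$, so modulo $p$
$$\binom{m-1-l(p-1)}{l}\equiv\binom{-1-l(p-1)}{l}=(-1)^l\binom{lp}{l}=(-1)^l\,p\binom{lp-1}{l-1}\equiv0 .$$
Hence $a_l=(-1)^l$ for $l\le i$. In particular $a_i\ne0$, so $n/2\ge i$. For $p=2$ this contradicts $n\le2m-20$.

For odd $p$ it leaves only $n=2i$. In the first case we then have $a_1=i\equiv1$ modulo $p$, contradicting $a_1=-1$. In the second case $P^iy=y^p$, so
$$e_1y^p=a_i\,e_my\ne0 .$$
But $y^2$ is the reduction of a class over $\Z_{(p)}$ on $M/G$. It has degree $4i\le2m-2$ and restricts to zero on $M$. Lemma \ref{l:integral} gives $y^2\in\fa$, so $e_1y^2=0$. This contradiction proves Theorem \ref{sharp}.

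\begin{remark}
We have not found the exact value of $N_p(d)$ for $p\le5$, or for general $d$. Theorem \ref{sharp} concerns even $n$. That suffices to bound $N_p(d)$ from below, but it leaves open whether some small odd $n$ always works.

The theorem also does not separate the free rank of a group from its homotopy free rank. Our group $G$ acts freely and linearly on a product of three spheres of other dimensions. Take a faithful character of $C$ twice, the sum of all the $\vartheta$-conjugates of $\chi_1\oplus\chi_2$, and $V$, with $c$ permuting the conjugates cyclically.
\end{remark}

\end{document}
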